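\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}

\def\Tm{\mathbb T}\def\Am{\mathbb A}\def\Fm{\mathbb F}
\def\Qm{\mathbb Q}\def\Zm{\mathbb Z}\def\Cm{\mathbb C}
\def\OC{\mathcal O}\def\XC{\mathcal X}\def\EC{\mathcal E}
\def\m{\mathfrak m}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\speh}{Speh}
\DeclareMathOperator{\Spl}{Spl}
\DeclareMathOperator{\Ind}{Ind}
\def\Iw{\mathrm{Iw}}
\def\proet{\mathrm{pro\acute et}}

\title[Torsion classes and Euler characteristics]{Torsion classes and Euler characteristics of Newton strata in KHT Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Boyer lifts a torsion class in the cohomology of a Kottwitz--Harris--Taylor Shimura variety to automorphic representations having a Steinberg block of prescribed size at any chosen split place. We give a short proof which needs only the Euler characteristic of one Newton stratum, instead of the individual cohomology groups of the strata. It also produces blocks of all the smaller sizes $h\geq 2$.
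\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $G/\Qm$ be the unitary similitude group attached in \cite{HT} to a division algebra of dimension $d^2$ over a CM field $F$, and let $X_{I,\eta}$ be its Shimura variety of level $I$, of dimension $d-1$. Fix a prime $l$ and an irreducible algebraic representation $\xi$ of $G$, with associated local system $V_{\xi,\overline\Zm_l}$. Write $\Spl(I)$ for the set of split places of good reduction prime to $l$ (see \S\ref{geo}) and $\Tm_I$ for the unramified Hecke algebra. We prove the main theorem of Boyer's paper \cite[Corollary 2.9]{B4}.

\begin{thm*}
Let $\m$ be a maximal ideal of $\Tm_I$ and $i\geq0$ an integer such that $H^{d-1-i}(X_{I,\bar\eta},V_{\xi,\overline\Zm_l})_\m$ has nonzero torsion. For each $v\in\Spl(I)$ there is an irreducible $\xi$-cohomological automorphic representation $\Pi(v)$ of $G(\Am)$ such that
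\begin{itemize}
\item at every $w\neq v$ in $\Spl(I)$, it is unramified and its Satake parameters lift those of $\m$;
\item $\Pi(v)_v\simeq\st_{i+2}(\chi_0)\times\chi_1\times\cdots\times\chi_{d-i-2}$ for unramified characters $\chi_j$ of $F_v^\times$.
\end{itemize}
\end{thm*}

The proof in \cite{B4} carries a filtration of Hecke modules through an induction on the Newton strata. It rests on the description of each of their cohomology groups in \cite{B2}, which depends on the study of the vanishing cycles in \cite{B1}. We use none of these results. We look at the single closed stratum $Y=X^{\geq i+2}$ and argue as follows.
\begin{itemize}
\item By weak Lefschetz, $\m$ occurs in the modulo $l$ cohomology of $Y$.
\item If the level at $l$ is pro-$l$, this forces the Euler characteristic of $Y$ at $\m$ to be nonzero (proposition \ref{euler}).
\item By the Harris--Taylor identity, the generic representations counted by this Euler characteristic have the required shape. The others are too few to account for it.
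\end{itemize}

\noindent\textit{Remarks:}\\
(a) In \cite{B4} the integer $i$ is taken maximal. We do not need this, and corollary \ref{main} gives a block $\st_h$ for every $2\leq h\leq i+2$. The condition $i\geq0$ is implicit in \cite{B4}, where $\Pi(v)_v$ is asserted to be ramified.\\
(b) Our $\Pi(v)$ keeps the level $I$ away from $v$ and $l$. Its level at $l$, which the theorem leaves free, may be deeper than $I_l$, whereas the argument of \cite{B4} is designed to keep $I_l$.\\
(c) The second step above uses Scholze's perfectoid Shimura varieties, and the third uses limit multiplicities. They are needed only because of two difficulties which the argument of \cite{B4} does not seem to address: duality changes $\m$ and the lattice, and some ramified non-tempered representations contribute to $Y$. We explain both at the end. When they do not arise, the proof takes a few lines and keeps $I_l$ (proposition \ref{fixed}).

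Several ideas come from earlier work. The use of the affineness of Newton strata to control torsion is Boyer's \cite{B3,B4}. The closest antecedent of proposition \ref{euler} is his paper \cite{B5}, which transports Scholze's vanishing theorem to the strata by Gysin maps and raises the level at $l$ to find tempered lifts, without prescribing their component at $v$. Computing with alternating sums and Jacquet modules follows Taylor and Yoshida \cite{TY}, and comparing growth in an $l$-adic tower with limit multiplicities follows Calegari and Emerton \cite{CE}. Proposition \ref{dense}(ii) is a density statement for locally algebraic vectors, of a kind studied by Emerton and by Pan (see \cite{Pan}); we prove it by adapting Scholze's proof of \cite[Corollary IV.2.2]{S2}.

\section{Notations and background}

\subsection{Induced representations}

Let $v$ be a finite place of $F$, with ring of integers $\OC_v\subset F_v$, and let $\Iw\subset GL_d(\OC_v)$ be the Iwahori subgroup. Normalized parabolic induction is written $\times$. For $h\geq2$, a representation of $GL_d(F_v)$ is \emph{of type $h$} if it has the form $\st_h(\chi_0)\times\chi_1\times\cdots\times\chi_{d-h}$ with all $\chi_j$ unramified characters.

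Products of essentially square integrable representations form a basis of the Grothendieck group of $GL_k(F_v)$. Let $\epsilon_k$ be the linear form equal to $(-1)^{k-1}$ on $\st_k(\chi)$ for $\chi$ unramified, and to $0$ on the rest of the basis. On an irreducible representation its value is $0$ or $\pm1$, and is $0$ unless the cuspidal support consists of unramified characters (\cite{Z}, \cite[\S I.3]{HT}). For a representation $\pi$ of $GL_d(F_v)$, write its Jacquet module for the lower parabolic with Levi $GL_k\times GL_{d-k}$ as $\sum\alpha\otimes\beta$ in the Grothendieck group, and put
$$a_k(\pi)=\sum\epsilon_k(\alpha)\dim\beta^{GL_{d-k}(\OC_v)},\qquad c_h(\pi)=\sum_{k=h}^d a_k(\pi).$$

\begin{lemma}\label{local}
Let $2\leq h\leq d$ and let $\pi$ be irreducible.
\begin{itemize}
\item[(i)] If $\pi$ is generic and $c_h(\pi)\neq0$, then $\pi$ is of type $h$.
\item[(ii)] In all cases $|c_h(\pi)|\leq d\cdot d!\,\dim\pi^{\Iw}$.
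\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\pi=\delta_1\times\cdots\times\delta_r$ with $\delta_j$ essentially square integrable, and a nonzero Jacquet module of $\delta_j$ for a two-block parabolic is a product $\delta_j'\otimes\delta_j''$ of such representations \cite[\S9]{Z}. By the geometric lemma, the Jacquet module of $\pi$ is a sum of terms $(\delta'_1\times\cdots\times\delta'_r)\otimes(\delta''_1\times\cdots\times\delta''_r)$, where empty factors are allowed. A term contributes to $a_k$ only if a single $\delta_j'$ is nonempty, this one is an unramified twist of $\st_k$, and all nonempty $\delta''_j$ are unramified characters. So for $k\geq2$ we get $a_k(\pi)=(-1)^{k-1}$ if $\pi$ is of type $k$ or $k+1$, and $a_k(\pi)=0$ otherwise. If $\pi$ is of type $t>h$, the two nonzero terms $a_{t-1}$ and $a_t$ of $c_h$ cancel.

(ii) If some $a_k(\pi)$ is nonzero, $\pi$ is a subquotient of an unramified principal series. Then $\pi^{\Iw}\neq0$, and its Jacquet modules have length at most $d!$.
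\end{proof}

\subsection{KHT Shimura varieties and their Newton strata}\label{geo}

Let $F=EF^+$ with $E$ imaginary quadratic and $F^+$ totally real. Take the division algebra $B/F$ and the group $G$ as in \cite[\S I.7]{HT}; the signature is $(1,d-1)$ at one real place and $(0,d)$ at the others. The level $I=\prod I_p$ is small enough in the sense of \cite[\S III.1]{HT}. For each prime $p$ split in $E$ choose a place $u\mid p$ of $E$, so that $G(\Qm_p)=\Qm_p^\times\times\prod_{w\mid u}(B_w^{op})^\times$. The set $\Spl(I)$ consists of the $w\mid u$ for which $p\neq l$, $I_p$ is maximal and $B_w$ is split.

Fix $v\in\Spl(I)$ from now on. A superscript $v$ means that the factor $GL_d(F_v)$ is omitted. For $J\subset I_l$ open, $X_{I^lJ,\eta}$ has a smooth projective model over $\OC_v$. Write $X_J$ for its geometric special fiber and
$$X_J=X_J^{\geq1}\supset X_J^{\geq2}\supset\cdots\supset X_J^{\geq d}$$
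for the Newton stratification. The closed stratum $X_J^{\geq h}$ is smooth of pure dimension $d-h$, and $X_J^{=h}=X_J^{\geq h}-X_J^{\geq h+1}$ is affine (\cite[\S\S II.1, III.4]{HT}, \cite{Ito}).

For $J'$ open and normal in $J$, the map $X_{J'}\to X_J$ is an \'etale Galois cover with group $J/J'$, compatible with the strata. A continuous $J$-module $W$ thus defines a sheaf on $X_J$, still written $W$. By smooth and proper base change, its cohomology on $X_J$ is that of the geometric generic fiber. We ignore Tate twists.

\subsection{Hecke algebras}

The algebra $\Tm_I$ is generated by the spherical Hecke algebras at the places of $\Spl(I)$ and at the inert primes other than $l$ where $I$ is hyperspecial. Let $\m$ be a maximal ideal in the support of the cohomology. Choose a finite extension $L/\Qm_l$, with integers $\OC$, uniformizer $\lambda$ and residue field $\Fm$, over which $\m$ and the lattice $V_{\xi,\overline\Zm_l}=V\otimes_\OC\overline\Zm_l$ are defined.

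Let $\Tm$ be the $\OC$-algebra generated by the above Hecke operators \emph{away from $v$}. We still write $\m$ for the induced maximal ideal of $\Tm$; this can only enlarge the localizations. The algebra $\Tm$ acts through finite \'etale correspondences preserving the strata, so it commutes with restriction, Gysin and boundary maps. Poincar\'e duality exchanges $\m$ with its image $\m^\vee$ under $[IgI]\mapsto[Ig^{-1}I]$. We write $e(Z,W)_\m=\sum(-1)^b\dim H^b(Z,W)_\m$ when $W$ is a vector space over $\Fm$ or $L$.

\subsection{Cohomology over $\overline\Qm_l$}

By Matsushima's formula,
$$\varinjlim_U H^b(X_{U,\bar\eta},V_{\xi,\overline\Qm_l})=\bigoplus_\pi\pi\otimes R^b(\pi),$$
where $\pi$ runs over the finite parts of the $\xi$-cohomological automorphic representations. Put $e(\pi)=\sum(-1)^b\dim R^b(\pi)$. We use three classical results.

\smallskip
\noindent\textbf{(A)} \emph{The Harris--Taylor identity.} In the Grothendieck group of $\Tm\otimes\overline\Qm_l$-modules,
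$$d\sum_b(-1)^b\bigl[H^b_c(X_J^{=k},V_{\xi,\overline\Qm_l})\bigr]=\sum_\pi e(\pi)\,a_k(\pi_v)\,\bigl[(\pi^v)^{I^{l,v}J}\bigr].$$
This is \cite[Theorem V.5.4]{HT} for the trivial representation of the local division algebra, after taking invariants and forgetting Frobenius. Summing over $k\geq h$ gives
\begin{equation}\label{count}
e(X_J^{\geq h},V[1/l])_\m=\frac1d\sum_{\pi\text{ lifting }\m}e(\pi)\,c_h(\pi_v)\dim(\pi^v)^{I^{l,v}J}.
\end{equation}

\noindent\textbf{(B)} \emph{Regular weights} \cite{VZ}. For an algebraic representation with regular highest weight, the rational cohomology of $X_{U,\bar\eta}$ is concentrated in degree $d-1$.

\smallskip
\noindent\textbf{(C)} \emph{Limit multiplicities} \cite{DW}. Let $U^lK$ be a small enough level, and let $J_m$ be a decreasing sequence of open normal subgroups of $K\subset G(\Qm_l)$ with trivial intersection. For $b\neq d-1$, we have $\dim H^b(X_{U^lJ_m,\bar\eta},V_{\xi,\overline\Qm_l})=o([K:J_m])$.

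\begin{lemma}\label{nongeneric}
If $\pi_v$ is not generic, then $|e(\pi)|\leq d\sum_{b\neq d-1}\dim R^b(\pi)$.
\end{lemma}

\begin{proof}
Base change and the Jacquet--Langlands correspondence give a discrete automorphic representation of $GL_d(\Am_F)$ with component $\pi_w$ at every $w\in\Spl(I)$ (\cite[Theorems VI.2.1 and VI.1.1]{HT}, \cite{Bad}). It is not cuspidal, since $\pi_v$ is not generic. By the classification of the residual spectrum \cite{MW}, the Satake parameters of an unramified $\pi_w$ do not all have the same absolute value.

For almost all $w$, Kottwitz \cite[Theorem 1]{Ko} shows that the Frobenius eigenvalues on $\sum(-1)^bR^b(\pi)$ are these $d$ parameters, up to inversion and a common factor, each counted $e(\pi)/d$ times. By Deligne's purity theorem, the eigenvalues on $R^{d-1}(\pi)$ have a single absolute value. So one of the $d$ numbers is absent from $R^{d-1}(\pi)$, and it must occur at least $|e(\pi)|/d$ times in the other degrees.
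\end{proof}

\section{Completed cohomology}

Fix an open normal pro-$l$ subgroup $K$ of $I_l$, and write $X=X_K$. Put $A=L/\OC$, and let $Q$ be the $K$-module of locally constant functions $K\to A$, so that $H^b(X,Q)=\varinjlim_JH^b(X_J,A)$. Every discrete torsion $\OC[K]$-module embeds in a direct sum of copies of $Q$.

Choose a nonzero algebraic representation of $G$ over $\Qm_l$ all of whose constituents over $\overline\Qm_l$ have regular highest weight, and a $K$-stable lattice $M=\Zm_l^r$ in it. For $J\subset K$ open, put $M_J=\Ind_J^K(M\otimes A)$. The union of the $M_J$ is the module $Q^r$ of locally constant functions $K\to M\otimes A$. In particular there are $r$ coordinate maps $M_J\to Q$.

\begin{propo}\label{dense}
{\rm(i)} $H^b(X,Q)=0$ for $b>d-1$.

{\rm(ii)} $H^{d-1}(X,Q)$ is generated by the images, under the coordinate maps, of the maximal divisible submodules of the groups $H^{d-1}(X,M_J)$.
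\end{propo}

\begin{proof}
We may take $\OC=\Zm_l$ and work on the generic fiber over $C=\Cm_l$. We may also shrink $I^l$. Indeed, for a finite \'etale Galois cover $f:X'\to X$, the sheaf $Q$ has a left resolution by sums of copies of $f_*f^*Q$. So (i) for $X'$ implies (i) for $X$, and also that the trace is onto in degree $d-1$, which transfers (ii).

Now (i) is Scholze's theorem \cite[Corollary IV.2.2]{S2}. For (ii), let $\XC_\infty\sim\varprojlim\XC_J$ be the perfectoid Shimura variety over $C$, and $\OC_\XC^+\subset\OC_\XC$ the completed structure sheaves. We use the following facts.
\begin{itemize}
\item The spectral space $|\XC_\infty|=\varprojlim|\XC_J|$ has cohomological dimension at most $d-1$. It has a basis of affinoid opens coming from finite level, on which the functions of finite level are dense (\cite[Theorem IV.1.1 and proof of Corollary IV.2.2]{S2}, \cite[Theorem 2.1.2]{CS}).
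\item The natural maps
$$H^b(X_J,M)\otimes\OC_C\to H^b(\XC_{J,\proet},M\otimes\OC_\XC^+),$$
$$\varinjlim_JH^b(X_J,\Zm/l^m)\otimes\OC_C\to H^b(\XC_{\infty,\proet},\OC^+_\XC/l^m)\leftarrow H^b(|\XC_\infty|,\OC^+_\XC/l^m)$$
are almost isomorphisms (\cite[Theorem 5.1 and proof of Theorem 8.4]{S1}, \cite[Theorem IV.2.1]{S2}).
\item The first step of the Hodge--Tate filtration of $M\otimes\OC_\XC$ on $\XC_\infty$ is a nonzero subbundle, equivariantly isomorphic to the pullback of a vector bundle of finite level \cite[Theorem 2.1.3 and \S2.3]{CS}.
\end{itemize}

Let $\EC_J$ be the direct image of $M\otimes\OC_\XC^+$ from $\XC_{J,\proet}$ to $|\XC_J|$. Its sections are the $J$-invariant sections at infinite level. Let $\EC$ be the colimit of the pullbacks of the $\EC_J$ to $|\XC_\infty|$. We claim that the sum of the coordinate maps,
$$\EC^r\longrightarrow\OC_\XC^+/l^m,$$
is surjective. Near any point, the third fact gives a nowhere vanishing section $s=(s_1,\dots,s_r)$ of $M\otimes\OC_\XC$ fixed by an open subgroup. After shrinking the neighbourhood, some $s_j$ is invertible and $s/s_j$ lies in $M\otimes\OC_\XC^+$. Given a local section $\varphi$ of $\OC_\XC^+$, density gives a function $t$ of finite level with $ts_j-\varphi\in l^m\OC_\XC^+$. Then $ts=(ts_j)(s/s_j)$ is a section of $\EC$ whose $j$-th coordinate is $\varphi$ modulo $l^m$. This proves the claim.

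The functor $H^{d-1}(|\XC_\infty|,-)$ is right exact, so
$$\varinjlim_JH^{d-1}(|\XC_J|,\EC_J)^r\longrightarrow H^{d-1}(|\XC_\infty|,\OC^+_\XC/l^m)$$
is onto. Followed by the map to pro-\'etale cohomology, it factors through the groups $H^{d-1}(\XC_{J,\proet},M\otimes\OC_\XC^+)^r$. By the second fact, the cokernel $N$ of
$$\varinjlim_JH^{d-1}(X_J,M)^r\longrightarrow\varinjlim_JH^{d-1}(X_J,\Zm/l^m)$$
has $N\otimes\OC_C$ almost zero, and therefore $N=0$. Finally, for $x\in H^{d-1}(X_J,M)$, the image of $l^{-m}x$ in $H^{d-1}(X_J,M\otimes A)=H^{d-1}(X,M_J)$ lies in the maximal divisible submodule. Letting $m$ vary gives (ii).
\end{proof}

\section{Automorphic congruences}

Fix $2\leq h\leq d$ and put $Y_J=X_J^{\geq h}$, $Y=Y_K$. This stratum has dimension $n=d-h$ and codimension $c=h-1\geq1$. We begin with the weak Lefschetz theorem.

\begin{lemma}\label{lefschetz}
Let $Z=X_J^{\geq h-a}$ with $1\leq a\leq c$, and let $W$ be a discrete torsion $\OC[J]$-module or a lattice.
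\begin{itemize}
\item[(i)] The restriction $H^b(Z,W)\to H^b(Y_J,W)$ is bijective for $b<n$ and injective for $b=n$.
\item[(ii)] The Gysin map $H^b(Y_J,W)\to H^{b+2a}(Z,W)$ is bijective for $b>n$ and surjective for $b=n$. For $b=n$ its kernel is divisible if $W$ is.
\end{itemize}
\end{lemma}

\begin{proof}
The complement $\Omega=Z-Y_J$ is stratified by smooth affine varieties of dimension $>n$. By Artin's theorem, $H^b_c(\Omega,W)=0$ for $b\leq n$, which gives (i). As $\Omega$ is smooth of dimension $n+a$, duality for finite $W$ and a passage to the limit give $H^b(\Omega,W)=0$ for $b\geq n+2a$. Applied to $W[\lambda]$, this shows that $H^{n+2a-1}(\Omega,W)$ is divisible if $W$ is. Now (ii) follows from the Gysin sequence.
\end{proof}

Since $K$ is pro-$l$, a finite $\OC[K]$-module is a successive extension of copies of the trivial module $\Fm$. Apply this to $\Ind_J^K(W/\lambda)$, where $W$ is a lattice and $J\subset K$ is open. We get
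\begin{equation}\label{mult}
e(Y_J,W[1/l])_\m=e(Y_J,W/\lambda)_\m=[K:J]\cdot\operatorname{rank}W\cdot e(Y,\Fm)_\m.
\end{equation}

\begin{propo}\label{euler}
If $e(Y,\Fm)_\m=0$, then $H^b(Y,W)_\m=0$ for all $b$ and all discrete torsion $\OC[K]$-modules $W$.
\end{propo}

\begin{proof}
By Poincar\'e duality the hypothesis holds for $\m^\vee$ too, and so does step 1.

\emph{Step 1: the groups $H^b(Y,M_J)_\m$ are all finite, and $H^b(Y,Q)_\m=0$ for $b\geq n$.}
By (B) and lemma \ref{lefschetz}, the cohomology $H^\bullet(Y_J,M\otimes L)_\m$ is concentrated in degree $n$. By \eqref{mult} it is zero, which gives the finiteness. A finite divisible module is zero, so the Gysin map $H^b(Y,M_J)_\m\to H^{b+2c}(X,M_J)_\m$ is injective for $b\geq n$. In the colimit over $J$, the group $H^b(Y,Q)^r_\m$ embeds in $H^{b+2c}(X,Q)^r$. The latter vanishes by proposition \ref{dense}(i), since $b+2c>d-1$.

\emph{Step 2: in every degree, the Gysin map has a retraction
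$$\rho:H^{b+2c}(X,W)_\m\to H^b(Y,W)_\m$$
which is natural in $W$.}
By step 1, the functors $H^b(Y,-)_{\m^\vee}$ are effaceable for $b\geq n$. So the $\delta$-functor $(H^b(Y,-)_{\m^\vee})_{b\geq n-1}$ is universal \cite[Proposition 2.2.1]{Gr}: a morphism to another $\delta$-functor given in degree $n-1$ extends uniquely to all higher degrees. Restriction from $X$ to $Y$ is an isomorphism in degrees $\leq n-1$. Its inverse thus extends to all degrees, and by uniqueness the extension is a section of restriction. For finite $W$, the Gysin map at $\m$ is Poincar\'e dual to restriction at $\m^\vee$ with coefficients in the dual of $W$. Take for $\rho$ the dual of the section, and extend it to all $W$ by filtered colimits.

\emph{Step 3: $H^{n-1}(Y,Q)_\m=0$.}
This group is the image under $\rho$ of $H^{d-2+c}(X,Q)_\m$. If $c\geq2$, the source is zero by proposition \ref{dense}(i). If $c=1$, then $\rho$ kills the divisible part of each $H^{d-1}(X,M_J)_\m$, because its target is finite. By naturality and proposition \ref{dense}(ii), it kills $H^{d-1}(X,Q)_\m$.

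\emph{Step 4: conclusion.}
The Gysin map from $Y$ to $X$ is injective and factors through $X^{\geq h-1}$. For $b\leq n-2$, lemma \ref{lefschetz}(i) therefore gives injections
$$H^b(Y,Q)_\m\hookrightarrow H^{b+2}(X^{\geq h-1},Q)_\m\hookrightarrow H^{b+2}(Y,Q)_\m.$$
With steps 1 and 3, this shows that $H^b(Y,Q)_\m=0$ for all $b$. Every $W$ has a right resolution by direct sums of copies of $Q$, and the proposition follows.
\end{proof}

\begin{corol}\label{main}
Suppose that $H^b(X_{I,\bar\eta},V/\lambda)_\m\neq0$, and let $2\leq h\leq|b-(d-1)|+1$. There is a $\xi$-cohomological automorphic representation $\Pi$ such that $\Pi_v$ is of type $h$, the space $(\Pi^{\infty,l,v})^{I^{l,v}}$ is nonzero, and $\Tm$ acts on this space by a character lifting $\m$.
\end{corol}

\begin{proof}
The bound on $h$ says that $b\leq n$ or $b\geq n+2c$. In both cases lemma \ref{lefschetz} gives $H^\bullet(Y_{I_l},V/\lambda)_\m\neq0$. By the Hochschild--Serre spectral sequence, $H^\bullet(Y,V/\lambda)_\m\neq0$. Hence $e(Y,\Fm)_\m\neq0$ by proposition \ref{euler}.

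Take $J=J_m$ as in (C). By \eqref{mult}, the left side of \eqref{count} is a fixed nonzero multiple of $[K:J_m]$. By lemmas \ref{local}(ii) and \ref{nongeneric}, the terms of the right side with $\pi_v$ not generic have total absolute value at most
$$d\cdot d!\sum_{j\neq d-1}\dim H^j(X_{I^{l,v}\Iw J_m,\bar\eta},V_{\xi,\overline\Qm_l}),$$
which is $o([K:J_m])$ by (C). So for $m$ large, some $\pi$ with $\pi_v$ generic gives a nonzero term in \eqref{count}. By lemma \ref{local}(i), $\pi_v$ is of type $h$.
\end{proof}

\begin{proof}[Proof of the theorem]
The group $H^{d-2-i}(X_{I,\bar\eta},V/\lambda)_\m$ maps onto the $\lambda$-torsion of $H^{d-1-i}(X_{I,\bar\eta},V)_\m$, so it is nonzero. Apply corollary \ref{main} with $b=d-2-i$ and $h=i+2$.
\end{proof}

We end with the case where the level at $l$ can be kept. It needs neither \S2 nor (C).

\begin{propo}\label{fixed}
In the situation of the theorem, assume that
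\begin{itemize}
\item[(1)] $H^{d+1+i}(X_{I,\bar\eta},V)_\m$ is torsion free;
\item[(2)] $H^b(X_{I^v\Iw,\bar\eta},V[1/l])_\m=0$ for $b\neq d-1$, as happens when $\xi$ is regular.
\end{itemize}
Then $\Pi(v)$ can be chosen with a nonzero $I^v$-fixed vector.
\end{propo}

\begin{proof}
Take $h=i+2$, $J=I_l$ and $\Omega=X_J-Y_J$. Let $x\neq0$ be a torsion class in $H^{n+1}(X_J,V)_\m$. By lemma \ref{lefschetz}(ii) and (1), the module $H^{n+1}(Y_J,V)_\m$ is torsion free, so $x$ comes from some $z\in H^{n+1}_c(\Omega,V)_\m$. This last module is torsion free because $H^n_c(\Omega,V/\lambda)=0$. A nonzero multiple of $z$ comes from $H^n(Y_J,V)_\m$, which therefore has positive rank. By (2) and lemma \ref{lefschetz} the other degrees have rank zero, so \eqref{count} is nonzero. Its terms with $\pi_v$ not generic vanish, by (2) and lemmas \ref{local}(ii) and \ref{nongeneric}. We conclude by lemma \ref{local}(i).
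\end{proof}

\noindent\textit{Remarks:} the two hypotheses correspond to the two difficulties mentioned in the introduction. The proofs above do not depend on what follows.

(1) By duality, the first hypothesis says that $H^{d-2-i}(X_{I,\bar\eta},V^\vee)_{\m^\vee}$ is torsion free. It holds if $i$ is maximal for $(\m,V)$ and $(\m^\vee,V^\vee)$ taken together. The appeal to duality in \cite[Lemma 2.3]{B4} needs such a symmetry, which can fail. Take $d=2$, $F^+=\Qm$, $l\geq5$ split in $E$, and $I$ neat with $I_l=\Zm_l^\times\times GL_2(\Zm_l)$. Binary forms of degree $l+1$ over $\Fm_l$ have the $SL_2(\Fm_l)$-invariant $x^ly-xy^l$, but no nonzero coinvariant. By strong approximation, if $V$ is dual to the lattice of forms of degree $l+1$, there is torsion in $H^2$ and none in $H^1$. This also shows that $i\geq0$ has to be assumed in the theorem.

(2) In the Grothendieck group of $GL_4(F_v)$ we have
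$$\speh_2(\st_2)=\st_2(|\cdot|^{1/2})\times\st_2(|\cdot|^{-1/2})-\st_3\times1.$$
The computation in lemma \ref{local}(i) applies to both products and gives $c_3(\speh_2(\st_2))=-1$. So \eqref{count} sees this ramified non-tempered component at maximal level, although it is not among those retained in the proof of \cite[Lemma 2.2]{B4}. The second hypothesis excludes such components, and in corollary \ref{main} they are negligible by (C).

\end{document}
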